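# EXPLICIT INTEGRABLE MAPS FOR THE CALOGERO–FRANÇOISE LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract**

An integrable time discretisation is constructed for the Calogero–Françoise family of hamiltonian systems, which contains the Camassa–Holm peakons on the line and on the circle. The map is explicit, symplectic, reversible and of second order in the step $h$. Its integrals come from a trigonometric $r$-matrix and differ from the continuous ones by $O(h^2)$. We also extend the Ragnisco–Bruschi peakon map to the family with all integrals unchanged, which solves a problem left open by those authors, and we determine all rational symplectic maps with this property. It follows that such maps can approximate the flow only in the pure peakon case.

## 1. Introduction

The peaked solitons of the Camassa–Holm equation [1] move according to an integrable system with finitely many degrees of freedom. Calogero and Françoise [2] embedded it in the integrable family

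$${\cal H}=\frac12\sum_{j,k=1}^N p_jp_k\big(\lambda+\mu\cosh\nu(q_j-q_k)+\mu'\sinh\nu|q_j-q_k|\big).\tag{1.1}$$

We call (1.1) the *general lattice*, and the case $\mu'^2=\mu^2$ the *pure peakon lattice*.

Ragnisco and Bruschi [3] found a dynamical $r$-matrix for (1.1) when $\mu\mu'\ne0$. In the pure peakon case they identified the motion with a flow of the open Toda hierarchy and derived a symplectic map with the same integrals. They left open the discretisation of the general lattice and the existence of a bi-hamiltonian formulation.

A constant $r$-matrix and a second Poisson structure have since been given by Avan, Frappat and Ragoucy [4], and the flow has been linearised on a hyperelliptic Jacobian [5, 6]. On the discrete side, Suris [7] obtained a rational first-order map with an adjustable step, and a related scheme appears in [8]. Both concern pure peakons only. The recent scheme of [9] treats the partial differential equation with nonzero linear dispersion. The general theory of Bäcklund transformations [10] can be applied to (1.1), but it requires a point of the spectral curve and so yields multivalued correspondences. To our knowledge, no explicit discretisation of the general lattice has been published.

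In this paper we give two, for every $\mu'\neq0$. The first approximates the flow and slightly deforms the integrals. The second keeps the integrals and has no small step. We also prove that a rational map cannot have both advantages outside the pure peakon case.

Two ideas are borrowed. The use of the time step as a deformation parameter goes back to Suris' work on the Toda lattice, and was applied to Gaudin models in [11]. Birational symmetries acting by divisors at infinity are familiar for cluster integrable systems, which include XXZ chains [12].

In Section 2 we deform the general lattice to an XXZ chain. Section 3 contains the explicit scheme, its Lagrangian and a global result for positive momenta (Theorems 1 and 2). In Section 4 we find its interpolating hamiltonian (Theorem 3). In Section 5 we classify the rational maps that keep the original integrals and relate them to the periodic Toda lattice (Theorem 4).

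## 2. A trigonometric $r$-matrix for the general lattice

Rescale $\nu$ to $1$, and put $Y_j=e^{q_j}$, $P=\sum_jp_j$, with $\{q_j,p_k\}=\delta_{jk}$. For a constant $\theta\ne1$ define

$$H=\frac12\sum_{j,k}p_jp_kG_{jk},\qquad G_{jk}=G_{kj}=\frac{Y_j/Y_k+\theta\,Y_k/Y_j}{2(1-\theta)}\quad(j\le k).\tag{2.1}$$

If $q_1<\dots<q_N$ and $\theta=(\mu+\mu')/(\mu-\mu')$, then ${\cal H}=\frac12\lambda P^2-2\mu'H$. If $\mu=\mu'$, we number the particles in decreasing order and obtain ${\cal H}=\frac12\lambda P^2+2\mu H$ with $\theta=0$. The flow of $P^2$ is a rigid translation that commutes with every map below, so it suffices to treat $H$.

Pure peakons correspond to $\theta=0$, and peakons on a circle of length $\ell$ to $\theta=e^{-\ell}$. We use throughout the conventions

$$Y_0=\theta Y_N,\qquad 1/Y_{N+1}=\theta/Y_1 .$$

Let $\eta$ be a parameter, and set $c_j=\cosh\eta p_j$, $s_j=\eta^{-1}\sinh\eta p_j$. Define

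$$L_j(z)=\begin{pmatrix}c_j-zs_j&-(z-\eta)s_j/Y_j\\ (z+\eta)s_jY_j&c_j+zs_j\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&\theta\end{pmatrix},\tag{2.2}$$

$$T(z)=KL_N(z)\cdots L_1(z),\qquad t(z)={\rm tr}\,T(z)=\sum_{n=0}^NI_nz^n.\tag{2.3}$$

Then $\det L_j=1$. At $\eta=0$ the $L_j$ are, up to normalisation, the transition matrices of [5, 6]. For $\eta\neq0$ they are classical XXZ Lax matrices with vanishing spin.

With $e_{ab}$ the matrix units and a prime marking the argument $z'$, each $L=L_j$ satisfies

$$\{L\overset{\otimes}{,}L'\}=[r,L\otimes L'],\qquad r=r_0(e_{11}\otimes e_{11}+e_{22}\otimes e_{22})+r_+e_{12}\otimes e_{21}+r_-e_{21}\otimes e_{12},\tag{2.4}$$

$$r_0=\frac{zz'-\eta^2}{z-z'},\qquad r_\pm=\frac{(z\mp\eta)(z'\pm\eta)}{z-z'} .$$

Indeed, $\partial_ps=c$ and $\partial_pc=\eta^2s$ give

$$\{L_{11},L'_{12}\}=(\eta^2s-zc)L'_{12}=r_0L_{11}L'_{12}-r_-L_{12}L'_{11},$$

$$\{L_{12},L'_{21}\}=2cs(z-\eta)(z'+\eta)=r_+(L_{22}L'_{11}-L_{11}L'_{22}).$$

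The other nonzero entries have one of these two forms. Since $r$ commutes with $K\otimes K$, the matrix $T$ also obeys (2.4), and the $I_n$ are in involution [13].

Off-diagonal entries enter the trace in pairs, so $t(z)$ is even in $\eta$. Hence

$$I_n=t_n+O(\eta^2),\qquad t_n:=I_n|_{\eta=0}.\tag{2.5}$$

At $\eta=0$ we have $L_j=1+zp_j(-1,Y_j)^t(1,1/Y_j)$, and the coefficient of $z^n$ in $T$, $n\geq1$, is

$$T_n=\sum_{j_1<\dots<j_n}p_{j_1}\cdots p_{j_n}\prod_{i<n}\Big(\frac{Y_{j_i}}{Y_{j_{i+1}}}-1\Big)\begin{pmatrix}-1\\ \theta Y_{j_n}\end{pmatrix}\big(1,\ 1/Y_{j_1}\big).\tag{2.6}$$

The traces $t_n$ are the known integrals of the general lattice [2, 5, 6]. In particular,

$$t_1=(\theta-1)P,\qquad t_2=\tfrac12(1+\theta)P^2-2(1-\theta)H .$$

They are independent. Indeed, for generic $Y$ and $p_j=\delta^j$, $\delta\to0$, the matrix $\partial\log t_n/\partial\log p_k$ tends to a triangular matrix of ones. Thus $I_1,\dots,I_N$ are independent for small $\eta$. The same then holds for all $\eta$, because $I_n(q,p;\eta)=\eta^{-n}I_n(q,\eta p;1)$.

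## 3. The explicit discretisation

Fix a step $h\neq0$ and put

$$\eta=h/4,\qquad E_j=e^{hp_j/2}.$$

The matrices $L_j(\eta)$ and $L_j(-\eta)$ are triangular. Their Floquet solutions, proportional to $(1,f_j)^t$ and $(-g_j,1)^t$ respectively, therefore obey *linear* recurrences:

$$Y_j+f_{j+1}=E_j(Y_j+f_j),\qquad 1-g_{j+1}Y_j=E_j(1-g_jY_j),$$

$$f_1=\theta f_{N+1},\qquad g_{N+1}=\theta g_1.\tag{3.1}$$

Write $\Pi_j=E_1\cdots E_{j-1}$, $\Pi=\Pi_{N+1}=e^{hP/2}$ and $m_k=\Pi_k^{-1}-\Pi_{k+1}^{-1}$. The unique solution is

$$f_j=\frac{\Pi_j}{1-\theta\Pi}\Big(\sum_{k<j}m_kY_k+\theta\Pi\sum_{k\ge j}m_kY_k\Big),\qquad
g_j=\frac{\Pi_j}{\Pi-\theta}\Big(\theta\sum_{k<j}\frac{m_k}{Y_k}+\Pi\sum_{k\ge j}\frac{m_k}{Y_k}\Big).\tag{3.2}$$

Our map $\Phi_h:(q,p)\mapsto(\tilde q,\tilde p)$ is

$$\boxed{\ \tilde Y_j=\frac{Y_j+f_j}{1-g_jY_j},\qquad \tilde E_j=E_j\,\frac{1+f_jg_j}{1+f_{j+1}g_{j+1}}\ }\tag{3.3}$$

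It is rational in $(Y,E)$, and one step takes $O(N)$ arithmetic operations. Since $f_1g_1=f_{N+1}g_{N+1}$, it preserves $P$.

*Reversibility.* By (3.1), the first formula in (3.3) is unchanged if $(f_j,g_j)$ is replaced by $(f_{j+1},g_{j+1})$. For either pair $(f,g)$ it gives

$$\tilde Y_j-f=Y_j(1+g\tilde Y_j)=Y_j\,\frac{1+fg}{1-gY_j}.\tag{3.4}$$

Dividing the two instances of (3.4), we obtain

$$\tilde Y_j-f_{j+1}=\tilde E_j^{-1}(\tilde Y_j-f_j),\qquad 1+g_{j+1}\tilde Y_j=\tilde E_j^{-1}(1+g_j\tilde Y_j).\tag{3.5}$$

So $(-f,-g)$ solves (3.1) at the point $(\tilde q,\tilde p)$ with step $-h$. Inserting it in (3.3) returns $(q,p)$, that is, $\Phi_{-h}=\Phi_h^{-1}$. We also record a consequence of (3.1) and (3.5):

$$(1-\tilde E_j^{-1})\,\frac{1+g_j\tilde Y_j}{\tilde Y_j}=g_j-g_{j+1}=(1-E_j^{-1})\,\frac{1-g_{j+1}Y_j}{Y_j}.\tag{3.6}$$

*Symplecticity.* If $\tilde Y=(Y+f)/(1-gY)$, then modulo $df$

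$$\frac{d\tilde Y}{\tilde Y(\tilde Y-f)}\equiv\frac{dY}{Y(Y+f)}+\frac{dg}{1+fg}.$$

Hence

$$d\log(Y+f)\wedge d\log Y+d\log(\tilde Y-f)\wedge d\log\tilde Y=\frac{dg\wedge df}{1+fg}.$$

Apply this to both pairs $(f,g)$ and subtract. By (3.1) and (3.5),

$$\frac h2\,(dp_j\wedge dq_j-d\tilde p_j\wedge d\tilde q_j)=\frac{dg_{j+1}\wedge df_{j+1}}{1+f_{j+1}g_{j+1}}-\frac{dg_j\wedge df_j}{1+f_jg_j}.$$

The sum over $j$ telescopes, and it vanishes by the boundary conditions in (3.1).

*Lax representation.* Introduce the matrices of Ablowitz–Ladik type [14]

$$M_j(z)=\kappa_j\begin{pmatrix}z-\eta&0\\0&z+\eta\end{pmatrix}\begin{pmatrix}1&g_j\\-f_j&1\end{pmatrix},\qquad\kappa_j=(1+f_jg_j)^{-1/2}.$$

With $\alpha_j=e^{\eta p_j}$, the second formula in (3.3) reads $\tilde\alpha_j\kappa_j=\alpha_j\kappa_{j+1}$. We claim that

$$\tilde L_j(z)M_j(z)=M_{j+1}(z)L_j(z).\tag{3.7}$$

Both sides are quadratic in $z$, so three checks suffice.

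- At $z=\eta$ both first rows vanish. By (3.1), both second rows equal $2\eta\alpha_j\kappa_{j+1}(-f_j,1)$.
- At $z=-\eta$ both second rows vanish, and both first rows equal $-2\eta\alpha_j\kappa_{j+1}(1,g_j)$.
- By (3.4), the coefficients of $z^2$ are multiples of $(-1,\tilde Y_j)^t(1,1/Y_j)$, with factors
$$\tilde s_j\kappa_j\,Y_j(1+g_j\tilde Y_j)/\tilde Y_j\qquad\text{and}\qquad s_j\kappa_{j+1}(1-g_{j+1}Y_j).$$
These agree by (3.6), since $2\eta s_j=\alpha_j(1-E_j^{-1})$.

The boundary conditions give $KM_{N+1}=M_1K$. Therefore $\tilde TM_1=M_1T$, and $t(z)$ is conserved.

*Accuracy.* The map is analytic at $h=0$. There $m_k=hp_k/2+O(h^2)$ and $\Pi_j=1+O(h)$, so (3.2) yields

$$\tilde q_j-q_j=f_j/Y_j+g_jY_j+O(h^2)=h\,\partial H/\partial p_j+O(h^2).$$

Using $f_jg_j-f_{j+1}g_{j+1}=f_j(g_j-g_{j+1})-g_{j+1}(f_{j+1}-f_j)$, we also find

$$\tilde p_j-p_j=p_j(f_j/Y_j-g_{j+1}Y_j)+O(h^2)=-h\,\partial H/\partial q_j+O(h^2).$$

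Thus $\Phi_h={\rm id}+hX+h^2X_2+O(h^3)$, where $X$ is the vector field of $H$. The identity $\Phi_{-h}\Phi_h={\rm id}$ forces $X_2=\frac12DX\cdot X$, as for the exact flow. We have proved:

**Theorem 1.** *For every $N$ and every $\theta\ne1$, the map (3.3) is symplectic and birational in $(e^{q_j},e^{hp_j/2})$, with inverse $\Phi_{-h}$. It has the $N$ independent integrals in involution $I_n=t_n+O(h^2)$. It differs from the time-$h$ flow of $H$ by $O(h^3)$, locally uniformly in $(q,p)$.*

Although (3.2) couples all the particles, the Lagrangian form of the map involves nearest neighbours only. By (3.4), the relation $\tilde Y_k-Y_k=f_{j+1}+g_{j+1}Y_k\tilde Y_k$ holds for $k=j$ and $k=j+1$. Put $\xi_j=Y_j/Y_{j+1}$ and solve for $g_{j+1}$:

$$1-g_{j+1}Y_j=\frac{(1-\xi_j)(1+Y_j/\tilde Y_{j+1})}{1-\xi_j\tilde\xi_j},\qquad
1-g_{j+1}Y_{j+1}=\frac{Y_{j+1}}{\tilde Y_{j+1}}\,\frac{(1-\xi_j)(1+\tilde Y_j/Y_{j+1})}{1-\xi_j\tilde\xi_j}.$$

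The second recurrence in (3.1) now reads $p_j=-\partial\Lambda/\partial q_j$, where

$$\Lambda(q,\tilde q)=\frac2h\sum_{j=1}^N\Big[\frac{(\tilde q_j-q_j)^2}2+{\rm Li}_2(\xi_j)+{\rm Li}_2(\tilde\xi_j)-{\rm Li}_2(\xi_j\tilde\xi_j)+{\rm Li}_2\Big(\!-\frac{Y_j}{\tilde Y_{j+1}}\Big)+{\rm Li}_2\Big(\!-\frac{\tilde Y_j}{Y_{j+1}}\Big)\Big].\tag{3.8}$$

Here ${\rm Li}_2$ is Euler's dilogarithm, continued analytically if necessary. Since $\Lambda$ is symmetric, reversibility gives $\tilde p_j=\partial\Lambda/\partial\tilde q_j$. If $\hat q$ is the previous position, the discrete Newton equations are $\partial_{q}[\Lambda(\hat q,q)+\Lambda(q,\tilde q)]=0$.

We next consider peakons on the line or the circle, with $0\le\theta<1$ and $h>0$. Let

$$\Omega_h=\{\theta Y_N<Y_1<\dots<Y_N,\quad p_j>0,\quad\theta e^{hP/2}<1\}.$$

On $\Omega_h$ we have $f_j,g_j\ge0$ by (3.2). The numbers $\gamma_j=1/Y_j-g_j$ satisfy $E_j\gamma_j>\gamma_{j+1}$ and $\gamma_{N+1}=\theta\gamma_1$. Hence $\Pi\gamma_1>\theta\gamma_1$, so $\gamma_1>0$. Descending from $j=N$ then gives $\gamma_j>0$ for all $j\le N$.

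The function $Y\mapsto(Y+f_j)/(1-g_jY)$ is therefore nonnegative and increasing on $[0,Y_j]$. It sends $Y_{j-1},Y_j$ to $\tilde Y_{j-1},\tilde Y_j$, so the ordering is preserved. By (3.6), $\tilde p_j>0$. Thus $\Phi_h(\Omega_h)\subset\Omega_h$.

The reflection $(q_j,p_j)\mapsto(-q_{N+1-j},p_{N+1-j})$ preserves $\Omega_h$. It conjugates $\Phi_h$ to $\Phi_{-h}$, as the substitution $(f_j,g_j)\mapsto(-g_{N+2-j},-f_{N+2-j})$ in (3.1) and (3.3) shows. So $\Phi_h$ maps $\Omega_h$ onto itself.

Finally, fix a point of $\Omega_h$ and let $z,\eta$ be complex with $|z|,|\eta|\le1/P$. In each term of the expanded trace (2.3), the product of the factors $\theta$ and $Y_j^{\pm1}$ lies in $[0,1]$, because of the ordering. Therefore

$$|t(z)|\le2\prod_j\big(\cosh(p_j/P)+3\sinh(p_j/P)\big)\le2e^3 .$$

Cauchy's estimate gives $|I_n|\le2e^3P^n$. By (2.5) and the Schwarz lemma, $|I_n-t_n|\le4e^3P^{n+2}|\eta|^2$. Using this at two points of an orbit, with $\eta=h/4$, we obtain:

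**Theorem 2.** *For $0\le\theta<1$ and $h>0$, the map $\Phi_h$ is a diffeomorphism of $\Omega_h$. In particular the discrete peakons never collide and their momenta stay positive. If moreover $hP\le4$, then*

$$|t_n(\Phi_h^mx)-t_n(x)|\le11\,h^2P^{n+2}$$

*for all $x\in\Omega_h$ and all $m\in\mathbb Z$, uniformly in $N$ and $\theta$.*

## 4. The spectral curve and the interpolating hamiltonian

Assume now $\theta\ne0,1$ and $N\ge2$, and work at generic complex points. The spectral curve

$$\Gamma:\quad w+\theta/w=t(z)$$

has genus $N-1$. Its holomorphic differentials are $z^kdz/y$, $0\le k\le N-2$, where $y=w-\theta/w$. It has two points $\infty_\pm$ over $z=\infty$, with ${\rm div}\,w=N(\infty_--\infty_+)$.

Write $A=T_{11}$, $B=T_{12}$, $D=T_{22}$, and set

$$B(z)=\beta(z-\eta)\prod_{i=1}^{N-1}(z-z_i),\qquad w_i=D(z_i),\qquad{\cal D}=\sum_i(z_i,w_i).$$

The eigenvector $\psi=(1,(w-A)/B)^t$ has pole divisor ${\cal D}+(\eta,\theta e^{\eta P})$. A translation $Y\mapsto cY$ divides $\beta$ by $c$ and fixes $t$ and ${\cal D}$. We need three facts of a standard kind [15], whose proofs we include.

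**(a)** *At $\eta=0$ the map $(Y,p)\mapsto(t_1,\dots,t_N,{\cal D},\beta)$ is birational.*

By (2.6), the $N$ coefficients of $B$ are independent, for the same reason as the $t_n$. So the roots of $B$ are generically simple. The data determine $B$. They determine $D$ through $D(0)=\theta$, $\partial_zD(0)=\theta P$ and $D(z_i)=w_i$. Then $A=t-D$ and $T_{21}=(AD-\theta)/B$.

The rows of $T_N$ give $Y_1$. The requirement $\deg TL_1^{-1}=N-1$ gives $p_1$, and we continue by induction. The map is thus generically injective between irreducible varieties of dimension $2N$, which proves (a).

By continuity, $(I_1,\dots,I_N,{\cal D},\beta)$ are local coordinates near a generic point when $\eta$ is small.

**(b)** *The Abel sums ${\cal A}_k=\sum_i\int^{(z_i,w_i)}z^kdz/y$ satisfy*

$$\{{\cal A}_k,t(z')\}=(z'^2-\eta^2)\,z'^k .\tag{4.1}$$

Indeed, (2.4) gives $\{B,t'\}=r_+B'(D-A)+r_0B(A'-D')$. At $z=z_i$ we have $D-A=y_i$, so

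$$\frac{\{z_i,t(z')\}}{y_i}=\frac{(z'+\eta)(z_i-\eta)B(z')}{(z'-z_i)\,\partial_zB(z_i)} .$$

Multiply by $z_i^k$ and sum. Lagrange interpolation of $(z-\eta)z^k$ at the roots of $B$ yields (4.1).

**(c)** *If a birational map preserves $P$ and $\tilde TM=MT$, with $M(z)$ polynomial and $\det M\not\equiv0$, then*

$$\tilde{\cal D}-{\cal D}\sim{\rm div}\,\psi-{\rm div}(M\psi).\tag{4.2}$$

Here the order of a vector is the least order of its components. The relation holds because $M\psi$ is a meromorphic multiple of $\tilde\psi$.

We apply (c) to $\Phi_h$, with $M=M_1$. Let $Q_\pm=(\pm\eta,e^{\mp\eta P})\in\Gamma$, and let $Q_-^*$ be the other point over $z=-\eta$. The leading coefficient of $M_1$ is invertible and $\det M_1=z^2-\eta^2$. The kernels of $M_1(\pm\eta)$ are the eigenlines at $Q_+$ and $Q_-^*$. Hence

$$\tilde{\cal D}-{\cal D}\sim\infty_++\infty_--Q_+-Q_-^*\sim Q_--Q_+ .\tag{4.3}$$

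So the discrete motion is linear on the Jacobian.

For small $h$ and $z$, let $w(z)$ be the eigenvalue of $T(z)$ close to $1$, and put

$$H_h=\frac1h\int_{-\eta}^{\eta}\frac{\log w(z)+zP}{\eta^2-z^2}\,dz .\tag{4.4}$$

The integrand is analytic because its numerator vanishes at $z=\pm\eta$. Since $\partial\log w/\partial t=1/y$, formula (4.1) gives

$$\{{\cal A}_k,hH_h\}=\int_{Q_+}^{Q_-}z^k\,dz/y .$$

Compare this with (4.3). By Abel's theorem, $\Phi_h$ and the time-$h$ flow of $H_h$ produce equivalent divisors. These divisors are generically nonspecial, so they are equal.

By (a), the two maps differ by a translation $Y\mapsto cY$. As both are symplectic, $dP\wedge dc=0$. These identities extend analytically to the whole phase space, so $c$ depends only on $P$ and $h$.

To find $c$, take $p_2=\dots=p_N=0$. Then (3.3) gives $\tilde Y_1/Y_1=(E_1-\theta)/(1-\theta E_1)$. On the other hand $t=(1+\theta)c_1-(1-\theta)s_1z$, and

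$$\frac{z+\partial_{p_1}\log w}{\eta^2-z^2}\,dz=d\log\frac{w}{(w-\theta\alpha_1)(w-\theta/\alpha_1)},$$

because both sides are rational forms in $w$ with the same simple poles and residues. Integrating from $w=\alpha_1$ to $w=1/\alpha_1$ gives

$$h\,\frac{\partial H_h}{\partial p_1}=\log\frac{E_1-\theta}{1-\theta E_1}.$$

Thus $c=1$. This computation also covers $N=1$, and the case $\theta=0$ follows by continuity.

**Theorem 3.** *For $\theta\ne1$ and $h$ small, locally uniformly in $(q,p)$, the map $\Phi_h$ is exactly the time-$h$ flow of the hamiltonian (4.4).*

## 5. Undeformed integrals and the periodic Toda lattice

In [3], an integrable discretisation means a symplectic map that preserves the continuous integrals themselves. We therefore set $\eta=0$. Call a map *admissible* if it is symplectic, rational in $(Y,p)$, and preserves $t_1,\dots,t_N$.

For $\theta\neq0$ there are two obvious kinds. One is the translation $U_c:Y_j\mapsto c(P)Y_j$, with $c\ne0$ rational. The other is the cyclic shift $S:(Y_j,p_j)\mapsto(Y_{j+1},p_{j+1})$, where $p_{N+1}=p_1$, which sends $T$ to $L_1TL_1^{-1}$.

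A third one is obtained by closing the chain in the map (3.9a) of [3] with our conventions $\tilde Y_0=\theta\tilde Y_N$ and $1/Y_{N+1}=\theta/Y_1$:

$$R:\qquad p_j=\frac{\tilde Y_j-\tilde Y_{j-1}}{Y_j},\qquad\tilde p_j=\tilde Y_j\Big(\frac1{Y_j}-\frac1{Y_{j+1}}\Big).\tag{5.1}$$

The first equations have the unique solution

$$\tilde Y_j=\frac1{1-\theta}\Big(\sum_{k\le j}p_kY_k+\theta\sum_{k>j}p_kY_k\Big).$$

The second ones can be solved for $1/Y_j$ in the same way, so $R$ is birational. It is symplectic, with generating function $\sum_j\tilde Y_j(1/Y_j-1/Y_{j+1})$.

Consider the matrices

$$V_j(z)=e_{22}+z\,(1,-\tilde Y_{j-1})^t(1,1/Y_j),\qquad\det V_j=z .$$

They satisfy $\tilde L_jV_j=V_{j+1}L_j$. The terms of order $z$ reduce to (5.1). Those of order $z^2$ reduce to its consequence $\tilde p_j(1-\tilde Y_{j-1}/\tilde Y_j)=p_j(1-Y_j/Y_{j+1})$. Since $KV_{N+1}=V_1K$, we obtain $\tilde TV_1=V_1T$. Thus $R$ is admissible for every $\theta\neq1$.

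The connection with the Toda lattice also survives. For $\theta\neq0$, introduce the $N$-periodic variables

$$u_j=\frac{Y_j}{p_j(Y_j-Y_{j-1})},\qquad v_j=\frac{Y_j}{p_j(Y_{j+1}-Y_j)},\qquad\prod_j\frac{v_j}{u_j}=\theta .$$

Then (5.1) gives $\tilde u_j=v_jY_{j+1}/Y_j$ and $\tilde v_{j-1}=u_jY_{j-1}/Y_j$. Hence

$$\tilde u_j+\tilde v_{j-1}=u_j+v_j,\qquad\tilde u_j\tilde v_j=u_{j+1}v_j .$$

This is Rutishauser's $qd$ algorithm [16], that is, the discrete-time Toda lattice, with periodic boundary conditions.

We now show that $U_c$, $R$ and $S$ generate all admissible maps when $\theta\ne0,1$ and $N\ge2$. Let $O_+=(0,1)$ and $O_-=(0,\theta)$ be the points of $\Gamma$ over $z=0$.

*The action of $R$ and $S$.* At $\infty_+$ the eigenvector is proportional to $(-1,\theta Y_N)^t$, by (2.6). Multiplication by $V_1$ or by $L_1$ therefore produces a simple pole there. At finite points $L_1$ is invertible, while $V_1$ produces one simple zero, at $O_+$. The order at $\infty_-$ is fixed by the requirement that (4.2) have degree zero. Thus

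$$R:\ \tilde{\cal D}-{\cal D}\sim\infty_+-O_+,\qquad S:\ \tilde{\cal D}-{\cal D}\sim\infty_+-\infty_- .\tag{5.2}$$

*The rational points of the Jacobian.* Regard $\Gamma$ as a curve over the field $F=\mathbb C(t_1,\dots,t_N)$. Since it has an $F$-point, ${\rm Jac}\,\Gamma(F)$ is the group of classes of $F$-rational divisors of degree zero. Consider

$${\cal R}=\mathbb C[t_1,\dots,t_N,z^{\pm1},w^{\pm1}]\big/\big(w+\theta/w-t(z)\big)\cong\mathbb C[t_2,\dots,t_N,z^{\pm1},w^{\pm1}],$$

where the isomorphism comes from eliminating $t_1$. The coordinate ring of $\Gamma\setminus\{O_\pm,\infty_\pm\}$ is the localisation of ${\cal R}$ at the nonzero polynomials in the $t_n$. It is factorial, so every $F$-rational divisor is equivalent to one supported on these four points.

To find the relations, let $\varphi$ be an irreducible polynomial in the $t_n$. As $N\ge2$, the polynomial $t(z)$ is nonconstant modulo $\varphi$. Then $t^2-4\theta$ is not a square $y^2$, since otherwise $(t-y)(t+y)=4\theta$ would make $t$ constant. Because ${\cal R}$ is free over $\mathbb C[t_1,\dots,t_N,z^{\pm1}]$ with basis $1,w$, it follows that ${\cal R}/(\varphi)$ is a domain.

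So $\varphi$ stays prime in ${\cal R}$, and the units of the localisation are the monomials in $z,w$ times elements of $F^*$. The only relations are thus generated by

$${\rm div}\,z=O_++O_--\infty_+-\infty_-,\qquad{\rm div}\,w=N(\infty_--\infty_+).$$

We conclude that

$${\rm Jac}\,\Gamma(F)=\mathbb Z\,[\infty_+-O_+]\ \oplus\ (\mathbb Z/N)\,[\infty_+-\infty_-].\tag{5.3}$$

*An arbitrary admissible map.* Such a map $\Psi$ commutes with the flows of the $t_n$. By (4.1), the class of ${\cal D}(\Psi x)-{\cal D}(x)$ is constant along these flows. They span the tangent spaces of the generic level set, which is irreducible by (a). So this class depends rationally on the $t_n$ alone, and is an element of (5.3).

By (5.2) there are unique $a\in\mathbb Z$ and $0\le b<N$ for which $\Psi S^{-b}R^{-a}$ fixes ${\cal D}$. By (a), this map has the form $(Y,p)\mapsto(cY,p)$ with $c$ rational. Symplecticity gives $dP\wedge dc=0$, so $c=c(P)$. We have proved:

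**Theorem 4.** *The map (5.1) is birational, symplectic and preserves all the integrals $t_n$ of the general lattice, for every $\theta\ne1$. If $\theta\ne0,1$ and $N\ge2$, every admissible map has a unique expression*

$$U_c\,R^aS^b,\qquad a\in\mathbb Z,\quad0\le b<N .$$

Now let $\Psi_h$ be a family of admissible maps with $\Psi_0={\rm id}$, jointly continuous in $(h,x)$ for small $h$ and for $x$ in some open set. Choose $x$ outside countably many proper subvarieties, so that the points $R^aS^bx$ are defined and distinct modulo translations. The curve $h\mapsto\Psi_hx$, taken modulo translations, lies in a countable set and is therefore constant. Hence every $\Psi_h$ is a translation, and the family cannot approximate the flow of $H$. For $\theta=0$, on the other hand, the maps of Suris [7] are admissible and do approximate it.

**Corollary.** *For $N\ge2$ and $\mu'\ne0$, the flow of (1.1), taken modulo translations, is approximated by a continuous family of admissible maps if and only if $\mu'^2=\mu^2$.*

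The deformation of the integrals is also unavoidable among maps which, like (3.3), are rational in $(Y,E)$. Suppose that such a map preserves $t_1$ and $t_N$. Let $\ell_1,\dots,\ell_m$ be the logarithms of the distinct irreducible polynomials occurring in the $E_j$ and $\tilde E_j$. They are algebraically independent over $\mathbb C(Y,E)$, because analytic continuation shifts each of them separately by multiples of $2\pi i$.

The $p_j$ and $\tilde p_j$ are affine functions of the $\ell_i$ with constant coefficients. By (2.6), conservation of $t_N$ says that $\prod\tilde p_j/\prod p_j$ lies in $\mathbb C(Y,E)$. By unique factorisation, the $\tilde p_j$ are constant multiples of the $p_k$ in some order. Conservation of $P$ makes the constants equal to $1$. The map merely permutes the momenta, so for $N\geq2$ it does not approximate the flow.

## Concluding remarks

The general lattice has two explicit integrable discretisations. The map (5.1) keeps the continuous integrals, as requested in [3], and realises the periodic discrete Toda lattice. Outside the pure peakon case it generates all rational symplectic maps that keep these integrals, up to translations and cyclic relabelling. The map (3.3) has an adjustable step and is of second order. For positive peakons on the line or the circle it is globally defined under the stated bound on the step, and it keeps the continuous integrals within $O(h^2)$ for all times and all $N$.

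Some questions remain. The case $\mu'=0$, that is $\theta=1$, is covered by the $r$-matrix (2.4) but not by our approximation result, since the denominators in (3.2) then vanish at $h=0$. For momenta of both signs, $\tilde E_j$ can become negative near a peakon–antipeakon collision. The birational map can generically still be iterated, but we have not proved that it then follows the conservative continuation of the flow. It would also be natural to look for an analogue of (3.3) for periodic Degasperis–Procesi and Novikov peakons, starting from a chain of $3\times3$ matrices.

## References

[1] R. Camassa, D. D. Holm, Phys. Rev. Lett. 71 (1993), 1661–1664.

[2] F. Calogero, J.-P. Françoise, J. Math. Phys. 37 (1996), 2863–2871.

[3] O. Ragnisco, M. Bruschi, "Peakons, r-matrix and Toda lattice", Physica A 228 (1996), 150–159; solv-int/9509012.

[4] J. Avan, L. Frappat, E. Ragoucy, "A new integrable structure associated to the Camassa–Holm peakons", arXiv:2309.08412; "Quadratic Poisson brackets for the Camassa–Holm peakons", arXiv:2512.11066.

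[5] R. Beals, D. H. Sattinger, J. Szmigielski, "Periodic peakons and Calogero–Françoise flows", J. Inst. Math. Jussieu 4 (2005), 1–27.

[6] S. Rayan, T. Stanley, J. Szmigielski, "The Calogero–Françoise integrable system: algebraic geometry, Higgs fields, and the inverse problem", arXiv:1809.06513.

[7] Yu. B. Suris, "A discrete time peakons lattice", Phys. Lett. A 217 (1996), 321–329; solv-int/9512001.

[8] R. Watanabe, M. Iwasaki, S. Tsujimoto, "Discretization of Camassa–Holm peakon equation using orthogonal polynomials and matrix LR transformations", arXiv:2311.16582.

[9] Y. Tanaka, K. Maruno, Y. Ohta, "Integrable full discretization of the Camassa–Holm equation", arXiv:2612.12174.

[10] E. K. Sklyanin, "Bäcklund transformations and Baxter's Q-operator", nlin/0009009; V. B. Kuznetsov, P. Vanhaecke, J. Geom. Phys. 44 (2002), 1–40.

[11] Yu. B. Suris, Phys. Lett. A 145 (1990), 113–119; M. Petrera, Yu. B. Suris, "An integrable discretization of the rational su(2) Gaudin model and related systems", arXiv:0707.4088.

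[12] V. V. Fock, A. Marshakov, arXiv:1401.1606; A. Marshakov, M. Semenyakin, arXiv:1905.09921; T. George, G. Inchiostro, arXiv:1909.12896; T. George, S. Ramassamy, arXiv:2208.10306.

[13] L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[14] M. J. Ablowitz, J. F. Ladik, J. Math. Phys. 17 (1976), 1011–1018.

[15] P. van Moerbeke, D. Mumford, Acta Math. 143 (1979), 93–154; E. K. Sklyanin, Prog. Theor. Phys. Suppl. 118 (1995), 35–60.

[16] H. Rutishauser, Z. Angew. Math. Phys. 5 (1954), 233–251.
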